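\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Dreg}{\Delta^{\mathrm{reg}}}
\newcommand{\Did}{\Delta^{\mathrm{id}}}

\title{Short proofs of the Frigerio--Martelli--Petronio theorems\\
on cusped 3-manifolds with geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\calM_{g,k}$ consist of the orientable 3-manifolds that are bounded by a
surface of genus $g\geq2$ and $k$ tori, and have an ideal triangulation with
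$g+k$ tetrahedra. Frigerio, Martelli and Petronio proved that these manifolds
are hyperbolic, found their canonical decompositions and several invariants,
and classified their Dehn fillings. We give shorter proofs of these results.
The canonical decomposition is read off from the symmetries of the tetrahedra.
Essential surfaces missing the geodesic boundary are excluded by taking
midpoints in a tree. The fillings are governed by the lengths of the slopes,
which on suitable cusp sections are $2$, $2\sqrt3$, $2\sqrt7$, or more than $2\pi$.
\end{abstract}

\section{Definition and statements}\label{statements:section}

This paper concerns the two main theorems of \cite{FMP}. The first describes
a family $\calM_{g,k}$ of hyperbolic 3-manifolds, and the second describes
their Dehn fillings. We prove both in full, without the tilt formula, normal
surfaces, or bounds on the distance between exceptional slopes. No result of
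\cite{FMP} is assumed.

\paragraph{The class $\calM_{g,k}$}
Our 3-manifolds are compact, connected and orientable. Surfaces in them are
connected and properly embedded, and may be one-sided. The tetrahedra of an
ideal triangulation are taken truncated, so that they fill the whole manifold.
Fix $g\geq2$ and $k\geq0$, and consider manifolds $M$ such that
\[
\partial M=\Sigma\sqcup T_1\sqcup\ldots\sqcup T_k,
\]
where $\Sigma$ has genus $g$ and each $T_i$ is a torus. We write
$M\in\calM_{g,k}$ if $M$ has an ideal triangulation with $g+k$ tetrahedra.
By Proposition~\ref{tria:prop} below, fewer tetrahedra never suffice.

\paragraph{Geometric and topological invariants}
A surface is \emph{essential} if it is a reducing sphere, a compressing disc
for the boundary, or any other surface that is incompressible,
$\partial$-incompressible and not boundary-parallel. A manifold is
\emph{hyperbolic} if the complement of its boundary tori has a complete
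hyperbolic metric of finite volume with geodesic boundary.

The \emph{cut locus} of a hyperbolic $M$ is the set of points joined to
$\Sigma$ by more than one shortest path. The \emph{Kojima decomposition}
\cite{Ko} is its geodesic dual. In the universal cover, each vertex of the cut
locus gives a polyhedron truncated by the boundary planes nearest to that
vertex. Each end of an edge running into a cusp gives a polyhedron with one
ideal vertex, truncated by the boundary planes nearest to that edge. See
\cite{FP} for the equivalent description by a convex hull.

The \emph{Heegaard genus} of $(M,\Sigma,\sqcup T_i)$ is the least genus of a
closed surface cutting $M$ into a collar of $\Sigma$ with 1-handles and a
collar of $\sqcup T_i$ with 1-handles. The second piece is a handlebody if
$k=0$. We write $c(M)$ for the Matveev complexity \cite{Mat} and $\TV_r(M)$ for
the Turaev--Viro invariant \cite{TV} at a fixed root of unity.

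\begin{teo}[{\cite[Theorem 1.2]{FMP}}]\label{main:teo}
Every $M\in\calM_{g,k}$ has the following properties.
\begin{enumerate}
\item\label{hyp:item} It is hyperbolic, with volume determined by $g$ and $k$.
\item\label{can:item} Its ideal triangulation with $g+k$ tetrahedra is unique
up to isotopy, and is the Kojima decomposition.
\item\label{ess:item} No essential surface in $M$ is disjoint from $\Sigma$.
\item\label{com:item} $c(M)=g+k$.
\item\label{gen:item} The triple $(M,\Sigma,\sqcup T_i)$ has Heegaard genus $g+1$.
\item\label{hom:item} $H_1(M;\matZ)\cong\matZ^{g+k}$.
\item\label{tv:item} $\TV_r(M)$ is determined by $r$, $g$ and $k$.
\end{enumerate}
\end{teo}

\paragraph{Dehn fillings}
Given a basis $\mu_i,\lambda_i$ of $H_1(T_i;\matZ)$, we denote the slope
$\pm(p\mu_i+q\lambda_i)$ by $p/q$. A \emph{filling} of $M$ is a manifold
$N=M(\alpha_1,\ldots,\alpha_h)$ obtained by Dehn filling some $h$ of the tori,
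numbered $T_1,\ldots,T_h$. We allow $h=0$. Let $H_{n,m}$ be the boundary
connected sum of $m$ copies of $T^2\times[0,1]$ and $n-m$ solid tori, that is,
the handlebody of genus $n$ with the cores of $m$ solid torus summands drilled out.

\begin{teo}[\cite{FMP}]\label{Dehn:teo}
For each $M\in\calM_{g,k}$ the bases can be chosen so that every filling
$N=M(\alpha_1,\ldots,\alpha_h)$ satisfies the following.
\begin{enumerate}
\item\label{one:item} If some $\alpha_i$ is $0$, $1$ or $\infty$, then
$N\cong H_{g,k-h}$, which is not hyperbolic.
\item\label{three:item} If some $\alpha_i$ is $-1$, $1/2$ or $2$, then $N$ is
not hyperbolic. It contains a non-separating annulus or M\"obius strip $R$, with
$\partial R\subset\Sigma$, which cuts it into $H_{g,k-h}$.
\item\label{long:item} If none of these six slopes occurs, then $N$ is
hyperbolic, and the triple $(N,\Sigma,\sqcup_{i>h}T_i)$ has Heegaard genus $g+1$.
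\item\label{seven:item} If every $\alpha_i$ lies in
$\{-2,-1/2,1/3,2/3,3/2,3\}$, then $N\in\calM_{g,k-h}$.
\item\label{surf:item} In all cases, no essential surface in $N$ is disjoint
from $\Sigma$.
\end{enumerate}
\end{teo}

\paragraph{Earlier work}
The only proofs of these theorems known to us are those of \cite{FMP}, on which
later work such as \cite{Fri,Ni} relies. We keep from \cite{FMP} the count of
edges, the two geometric tetrahedra, the Heegaard surface, and the observation
on Turaev--Viro invariants. Parametrizing the tetrahedra by a length rather
than by angles leaves one equation to solve instead of two. The main changes
are the following three.
\begin{itemize}
\item In \cite{FMP} the Kojima decomposition is recognized by computing tilts,
using the formulae and the choice of horoballs of \cite{FP}. We find the cut
locus by symmetry, with no computation. For $k=0$ it was found in \cite{FMP0}
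by a distance comparison between congruent regular tetrahedra.
\item In \cite{FMP} essential surfaces are excluded by listing normal discs and
solving matching equations. We use a fixed point lemma in the spirit of Serre
\cite{Se}, which applies to all fillings at once.
\item In \cite{FMP} the hyperbolicity of the fillings rests on Wu's distance
bounds \cite{Wu2,Wu}. We observe that every slope not listed in
Theorem~\ref{Dehn:teo} is longer than $2\pi$. The hexagonal shape of the cusps
is in \cite{FMP}, and the embedded horoballs we use appear in
\cite[Section 2]{Fri}.
\end{itemize}
Our treatment of the twelve listed slopes is a translation of the spine
arguments of \cite{FMP} into handles and tetrahedra. The link with layered solid
tori is already remarked there.

\paragraph{Background results}
Besides textbook material we use five classical theorems. The last two are
needed only for Theorem~\ref{Dehn:teo}.
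\begin{itemize}
\item[(A)] A homeomorphism between hyperbolic manifolds with non-empty geodesic
boundary is isotopic to an isometry (Mostow--Prasad and Waldhausen; see
\cite{FP,Wa}).
\item[(B)] For such a manifold, $c(M)$ is the least number of tetrahedra in an
ideal triangulation \cite{Mat}.
\item[(C)] Let $S$ be a two-sided $\pi_1$-injective surface, not a sphere, in an
irreducible manifold $N$. If $\pi_1N$ fixes a point of the tree dual to the
preimage of $S$ in the universal cover, then $S$ is boundary-parallel
\cite[Section 1.5]{Sh}.
\item[(D)] Take disjoint embedded horospherical cusp neighbourhoods in a
hyperbolic manifold, and fill some of them along slopes longer than $2\pi$.
Then the metric outside the filled neighbourhoods extends over the solid tori
with negative curvature (Gromov--Thurston; see \cite{BH}).
\item[(E)] A manifold with a boundary component of genus at least 2 and with no
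essential sphere, disc, annulus or torus is hyperbolic (Thurston \cite{Th}).
\end{itemize}

\section{Triangulations and hyperbolicity}\label{tria:section}

This section contains the proof of Theorem~\ref{main:teo}. We first describe
the triangulation, then make it geometric, and finally turn to the topological
statements.

\paragraph{Triangulations}
Everything rests on the following description.

\begin{prop}\label{tria:prop}
Let $\partial M=\Sigma\sqcup T_1\sqcup\ldots\sqcup T_k$, and let $\calT$ be an
ideal triangulation of $M$ with $n$ tetrahedra. Then $n\geq g+k$. If $n=g+k$,
the edges of $\calT$ are an edge $e_0$ with both ends on $\Sigma$ and, for each
$i$, an edge $e_i$ from $\Sigma$ to $T_i$. Each $T_i$ meets two tetrahedra,
whose other vertices are on $\Sigma$. The remaining $g-k$ tetrahedra have all
their vertices on $\Sigma$.
\end{prop}

\begin{proof}
The dual spine has $n$ vertices, $2n$ edges, and Euler characteristic
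$\chi(M)=\chi(\partial M)/2=1-g$. So $\calT$ has $n+1-g$ edges. They form a
connected graph $\Gamma$ whose vertices are the $k+1$ components of
$\partial M$. A face of $\calT$ gives a closed walk of length three, so
$\Gamma$ is not a tree, and $n+1-g\geq k+1$.

If equality holds, $\Gamma$ has just one cycle. Label the vertices of a
tetrahedron by the components on which they lie. The patterns $WXYZ$, $XXYZ$
and $XXYY$ would each give two cycles, so at least three labels agree. Hence the
cycle is a loop $e_0$, and every tetrahedron has at least three vertices on the
component $C$ at which $e_0$ is based. Every edge then has an end on $C$, so the
other $k$ edges join $C$ to the other $k$ components. Now $C$ is triangulated
with $k+2$ vertices and at least $3n$ triangles. Therefore
$\chi(C)\leq k+2-3(g+k)/2<0$, and $C=\Sigma$. Each $T_i$ has one vertex, and
hence two triangles.
\end{proof}

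From now on $M\in\calM_{g,k}$ and $\calT$ has $g+k$ tetrahedra. Call a face or
tetrahedron \emph{compact} if all its vertices are on $\Sigma$, and
\emph{cusped} otherwise. The sides of a compact face are $e_0,e_0,e_0$, and
those of a cusped face are $e_0,e_i,e_i$.

Cutting $M$ along the compact faces produces $g$ \emph{blocks}. These are the
$g-k$ compact tetrahedra and, for each $i$, the union $B_i$ of the two
tetrahedra meeting $T_i$. The block $B_i$ is $T_i\times[0,1]$, with a half-ball
shaved off around the vertex of the two-triangle torus $T_i\times\{1\}$. So its
outer boundary is a torus made of two compact faces, which meet along three
copies of $e_0$, and a disc $E_i\subset\Sigma$. We choose $\mu_i,\lambda_i$ so
that the three edges of this torus represent $\mu_i$, $\lambda_i$ and
$\mu_i+\lambda_i$. Filling $T_i$ turns $B_i$ into a solid torus, which we still
call a block.

\paragraph{Geometric tetrahedra}
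Fix $\ell>0$ and put $c=\cosh\ell$. Let $\Dreg$ be the regular truncated
tetrahedron in $\matH^3$ whose six internal edges have length $\ell$. It is
obtained in the projective model by truncating a regular Euclidean tetrahedron
along the polar planes of its vertices. Its faces are right-angled hexagons with
alternate sides $\ell$, so the truncation triangles are equilateral with side
$b$, where $\cosh b=c/(c-1)$. Their angle $\beta$ is the dihedral angle of
$\Dreg$, and
\[
\cos\beta=\frac{\cosh b}{1+\cosh b}=\frac{c}{2c-1}.
\]

Next, in the upper half-space model, take an equilateral triangle in $\matC$ of
side $L=2\cosh(\ell/2)$. The unit hemispheres centred at its vertices are planes
at mutual distance $\ell$. The hemisphere orthogonal to all three has radius
$\rho$, where $\rho^2=L^2/3-1=(2c-1)/3$. Let $\Did$ be the region over the
triangle and above these four hemispheres. It is a tetrahedron with one ideal
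vertex and three truncated ones. Its vertical edges have dihedral angle $\pi/3$.
Its other three internal edges have length $\ell$ and dihedral angle $\theta$.
Since the triangle has inradius $L/\sqrt{12}$,
\[
\cos^2\theta=\frac{L^2}{12\rho^2}=\frac{c+1}{4c-2}.
\]
In both $\Dreg$ and $\Did$, every permutation of the truncated vertices is
induced by an isometry.

\paragraph{The hyperbolic structure}
Realize the compact tetrahedra of $\calT$ as $\Dreg$ and the cusped ones as
$\Did$. All compact faces are then congruent, and so are all cusped faces. By
symmetry, every face pairing is realized by an isometry, whatever $\ell$ is.
There is no shearing around an edge, because each edge has an endpoint on
$\Sigma$.

The pairings of cusped faces preserve Euclidean height. So high horizontal
sections close up to flat tori, each made of two equilateral triangles. Thus the
angle around $e_i$ is $2\pi$ for $i\geq1$, and the ends are complete cusps.
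The only condition left is the one around $e_0$:
\[
6k\,\theta+6(g-k)\,\beta=2\pi .
\]
The left side is continuous and strictly increasing in $c$, and tends to $0$ as
$c\to1$. At $c=2$ we have $\theta=\pi/4<\beta$, so it is at least
$3g\pi/2>2\pi$. Hence there is a unique solution $c\in(1,2)$, and it depends
only on $g$ and $k$. The truncation triangles are orthogonal to the faces, so
they form a geodesic boundary. The volume is
$2k\operatorname{vol}\Did+(g-k)\operatorname{vol}\Dreg$. This proves
point~(\ref{hyp:item}). Point~(\ref{com:item}) now follows from (B) and
Proposition~\ref{tria:prop}.

Since $c<2$ we have $\rho<1<L/2$, so the part of $\Did$ above height $L/2$ is a
full triangular prism. These prisms form disjoint embedded cusp neighbourhoods
missing $\Sigma$, whose boundary tori are tiled by triangles of side 2. On these
tori,
\begin{equation}\label{length:eq}
\text{the slope $p/q$ has length } 2\sqrt{p^2-pq+q^2}.
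\end{equation}

\paragraph{Canonical decomposition}
Lift $\calT$ to the universal cover $\widetilde M$, a convex subset of
$\matH^3$ bounded by disjoint planes.

\begin{lemma}\label{nearest:lem}
If $x$ lies in a tetrahedron $\Delta$, then every boundary plane nearest to $x$
is a truncation plane of $\Delta$.
\end{lemma}

\begin{proof}
Let $f(x)$ be the least distance from $x$ to a truncation plane of $\Delta$, and
let $\calP(x)$ be the set of truncation planes of $\Delta$ realizing it.

We first show that $f(x)$ and $\calP(x)$ do not depend on $\Delta$. Let $F$ be
the face opposite a truncated vertex $v$, and let $u$ be a truncated vertex of
$F$. The reflection of $\Delta$ exchanging $u$ and $v$ has as mirror the
bisector of their truncation planes. So $F$ is strictly closer to the plane of
$u$ than to that of $v$, except along its side opposite $u$. As $u$ varies,
these sides have no common point. Hence the plane of $v$ is not in $\calP(x)$
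for any $x\in F$. It follows that on any face, $f$ and $\calP$ can be computed
from the vertices of that face alone, which gives the claim.

Thus $f$ is a 1-Lipschitz function on $\widetilde M$ vanishing on the boundary,
so $f\leq d(\cdot,\partial\widetilde M)$. The opposite inequality is clear.
Now let $\Pi$ be a boundary plane nearest to an interior point $x$, and let
$y\neq x$ lie on the perpendicular from $x$ to $\Pi$. Then $\Pi$ is the only
boundary plane nearest to $y$, so $\calP(y)=\{\Pi\}$. If $y$ is close to $x$,
they lie in a common tetrahedron, and therefore $\Pi\in\calP(x)$.
\end{proof}

The cut locus can therefore be computed in each tetrahedron separately, where it
lies in the mirrors. In $\Dreg$ it consists of six walls and four edges meeting
at the centre. In $\Did$ it consists of three walls meeting along the vertical
axis. So its vertices are the centres of the compact tetrahedra, and its edges
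run into the cusps along the axes of the cusped ones. The dual polyhedra are
the tetrahedra themselves, so $\calT$ is the Kojima decomposition. This applies
to every triangulation with $g+k$ tetrahedra, so by (A) any two are isotopic.
Point~(\ref{can:item}) is proved.

\paragraph{Essential surfaces}
The next lemma uses only that each face contains $e_0$ and each tetrahedron has
a compact face.

\begin{lemma}\label{tree:lem}
If $\pi_1M$ acts on a tree and $\pi_1\Sigma$ fixes a point, then $\pi_1M$ fixes
a point.
\end{lemma}

\begin{proof}
By hypothesis there is an equivariant map from the set of lifts of $\Sigma$ to
the tree. Each lift of $e_0$ joins two lifts of $\Sigma$, and so determines a
segment in the tree. These segments are translates of one another, so they have
equal length. Three equidistant points in a tree span a tripod with equal legs.
Hence the three segments coming from a compact face have the same midpoint.

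It follows that all the lifts of $e_0$ in one tetrahedron give the same
midpoint. Adjacent tetrahedra share a lift of $e_0$, so the midpoint is the
same throughout $\widetilde M$. It is therefore fixed by $\pi_1M$.
\end{proof}

\begin{prop}\label{surf:prop}
Let $N$ be an irreducible filling of $M$. Every incompressible surface
$S\subset N$ that misses $\Sigma$ and is not a sphere is boundary-parallel.
\end{prop}

\begin{proof}
We get $N$ from $\Sigma\cup e_0$ by attaching the compact faces, and then
attaching each block along its outer boundary, which carries its fundamental
group. So $\pi_1(\Sigma\cup e_0)\to\pi_1N$ is onto. In general position, $S$
meets a compact face in a 1-manifold with $3\cdot\#(S\cap e_0)$ endpoints, so
$\#(S\cap e_0)$ is even. Hence every loop in $N$ meets $S$ an even number of
times. Thus $S$ is two-sided, and it is $\pi_1$-injective by the loop theorem.

Since $\Sigma$ misses $S$, the group $\pi_1\Sigma$ fixes a vertex of the dual
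tree. Since $\pi_1N$ is a quotient of $\pi_1M$, Lemma~\ref{tree:lem} shows that
$\pi_1N$ fixes a point. Now apply (C).
\end{proof}

As $M$ is hyperbolic, it is irreducible, and point~(\ref{ess:item}) follows.

\paragraph{Heegaard genus}
We use the following elementary fact, proved by sliding 1-handles.
\begin{itemize}
\item[$(*)$] Glue balls, solid tori and $m$ copies of $T^2\times[0,1]$ along
disjoint boundary discs, none of them in a $T^2\times\{0\}$. If the result is
connected and orientable, and its remaining boundary component has genus $n$,
then it is $H_{n,m}$.
\end{itemize}
Let $N$ be any filling of $M$, and let $W$ be the exterior in $N$ of a thin tube
$U=D^2\times e_0$ around $e_0$. Removing $U$ makes the compact faces disjoint, so
$W$ is made of the blocks glued along disjoint discs. By $(*)$ we have
$W\cong H_{g+1,k-h}$. Hence a regular neighbourhood of $\Sigma\cup e_0$ is one
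side of a Heegaard splitting of genus $g+1$.

A splitting of smaller genus has no 1-handles on the side of $\Sigma$. It would
give $N\cong H_{g,k-h}$, in which $\Sigma$ is compressible. So the genus is
$g+1$ whenever $N$ is hyperbolic. Taking $N=M$ gives point~(\ref{gen:item}).

\paragraph{Homology}
The group $H_1(M,\partial M;\matZ)$ is generated by $e_0,\ldots,e_k$, with one
relator for each face. A cusped face gives $\pm e_0$, and a compact face gives
$\pm e_0\pm e_0\pm e_0$. The relator $\pm e_0$ occurs even if $k=0$, because the
faces of a tetrahedron cannot all have cyclically oriented sides. So
$H^2(M;\matZ)\cong H_1(M,\partial M;\matZ)\cong\matZ^k$. Thus $H_1(M;\matZ)$ is
torsion-free, of rank $1+k-\chi(M)=g+k$. This is point~(\ref{hom:item}).

\paragraph{Turaev--Viro invariants}
Up to normalization, $\TV_r(M)$ is a sum over the colourings of the edges of
$\calT$. Each term is the product of a weight $w_a$ for each edge of colour $a$
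and a symmetric $6j$-symbol for each tetrahedron, taken to be zero for
inadmissible colours. By Proposition~\ref{tria:prop} the sum is
\[
\sum_a w_a\begin{vmatrix}a&a&a\\a&a&a\end{vmatrix}^{\,g-k}
\left(\sum_b w_b\begin{vmatrix}a&a&a\\b&b&b\end{vmatrix}^{\,2}\right)^{k}.
\]
This gives point~(\ref{tv:item}) and completes the proof of
Theorem~\ref{main:teo}.\hfill$\square$

\section{Blocks and Dehn filling}\label{Dehn:section}

We now prove Theorem~\ref{Dehn:teo}, with the bases chosen in
Section~\ref{tria:section}. For coprime $p,q$ put $Q(p/q)=p^2-pq+q^2$. Since
$Q\geq\frac34\max(p^2,q^2)$, the slopes with $Q<12$ have $|p|,|q|\leq3$. They
are the following:
\begin{center}
\begin{tabular}{c||c|c|c}
$Q$ & $1$ & $3$ & $7$\\ \hline
slopes & $0,\ 1,\ \infty$ & $-1,\ 1/2,\ 2$ & $-2,\ -1/2,\ 1/3,\ 2/3,\ 3/2,\ 3$
\end{tabular}
\end{center}

\paragraph{Slopes with $Q=1$ or $3$}
Suppose $Q(\alpha_i)\leq3$. Recall that $N$ is $W$ with the 2-handle $U$
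attached along the annulus $A=\partial D^2\times e_0$. Let $V$ be the solid
torus block of $W$ coming from $B_i$. Its boundary consists of two faces, three
rectangles in $A$, and the disc $E_i$.

A simple curve that runs along one rectangle in a segment
$\{\mathrm{pt}\}\times e_0$ and closes up in $E_i$ represents $\mu_i$,
$\lambda_i$ or $\mu_i+\lambda_i$. These are the slopes with $Q=1$. Two such
curves cross once, in $E_i$, and the two smoothings of the crossing represent
their sum and their difference. This gives the slopes with $Q=3$. So $V$ has a
meridian disc $D$ that misses the faces and meets $A$ in one segment if $Q=1$,
and in two if $Q=3$. Cutting along $D$ turns $V$ into a ball. By $(*)$ it
therefore turns $W$ into a manifold $W'\cong H_{g,k-h}$.

If $Q=1$, then $U$ cancels the 1-handle with cocore $D$, so $N\cong W'$.
As $\Sigma$ is compressible in $W'$, point~(\ref{one:item}) is proved.

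If $Q=3$, write $D\cap A=\partial\delta\times e_0$ for a chord $\delta$ of $D^2$,
and put $R=D\cup(\delta\times e_0)$. This is a disc with one band, hence an
annulus or a M\"obius strip, and $\partial R\subset\Sigma$. Cutting $N$ along
$R$ gives $W'$ together with the two halves of $U$. Each half is a ball attached
along a single disc, so the result is again $H_{g,k-h}$. In particular $R$ does
not separate.

Suppose this $N$ were hyperbolic. Its double along $\Sigma$ would be a
finite-volume hyperbolic manifold containing a non-separating torus or Klein
bottle $K$, the double of $R$. The image of $\pi_1K$ is virtually abelian, hence
cyclic or conjugate into a cusp group. By asphericity, $K$ can be homotoped into
a circle or a boundary torus. Then every loop meets $K$ an even number of times,
a contradiction. This proves point~(\ref{three:item}).

\paragraph{Slopes with $Q=7$}
Gluing the face $012$ of a tetrahedron to the face $123$ gives the
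one-tetrahedron solid torus (see \cite{JR}). Its vertex and its three edges lie
on its boundary, which has two triangles, and its meridian meets these edges
$1$, $2$ and $3$ times.

A slope $p/q$ meets the edges of the outer torus of $B_i$ in $|q|$, $|p|$ and
$|p-q|$ points, and it is determined by these numbers. The six slopes with $Q=7$
give the six orderings of $(1,2,3)$. Moreover, every permutation of the edges of
the two-triangle torus is induced by a simplicial automorphism. So if
$Q(\alpha_i)=7$, filling $T_i$ amounts to replacing the two tetrahedra of $B_i$
by this single one. Hence $M(\alpha_i)\in\calM_{g,k-1}$. The other blocks, and so
the bases on the other tori, are unchanged. Point~(\ref{seven:item}) follows by
induction.

\paragraph{The remaining slopes}
Suppose that no $\alpha_i$ has $Q\leq3$, and fill first along those with $Q=7$.
This gives a manifold in some $\calM_{g,k'}$, to which (\ref{length:eq})
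applies. Each slope still to be filled has length at least $2\sqrt{12}>2\pi$.
By (D), the complement of the boundary tori in $N$ has a complete finite-volume
metric of pinched negative curvature, with hyperbolic cusps and with $\Sigma$
geodesic.

The double of $N$ along $\Sigma$ inherits such a metric, so it has no essential
sphere, disc, annulus or torus. Neither has $N$, since such a surface or its
double would give one in the double of $N$. By (E), $N$ is hyperbolic. Its
Heegaard genus was computed in Section~\ref{tria:section}, so
point~(\ref{long:item}) is proved.

\paragraph{Essential surfaces in the fillings}
By Proposition~\ref{surf:prop}, point~(\ref{surf:item}) only requires that every
filling $N$ be irreducible. If it is not, choose a reducing sphere $S$ that meets
the filling solid tori in as few meridian discs as possible. There is at least
one disc, because $M$ is irreducible.

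The planar surface $P=S\cap M$ is incompressible in $M$. Otherwise a compression
would split $S$ into two spheres with fewer discs, one of them still reducing.
So $P$ is boundary-parallel, by Proposition~\ref{surf:prop} applied to $M$.
Its boundary curves are essential in the tori, so it is an annulus parallel into
some $T_i$. Then $S$ can be isotoped into a filling solid torus, where it bounds
a ball. This contradiction completes the proof of
Theorem~\ref{Dehn:teo}.\hfill$\square$

\end{document}
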